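\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bH}{{\bf H}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Higher Frobenius-Schur indicators]{Higher Frobenius-Schur indicators of finite general linear and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be $\GL(n,q)$ or $\U(n,q)$. We determine the $k$-th Frobenius-Schur indicator of every irreducible character of $G$, for all $k$, $n$ and $q$. When $k$ divides $q-1$, we show that the indicators of the principal series characters of $\GL(n,q)$ are given by polynomials in $q$ with non-negative integer coefficients. We also prove that the function counting $k$-th roots is a character of any finite connected reductive group, provided $k$ is prime to $q$ and to the order of the Weyl group, and that this fails in unitary groups for every even $k$.
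\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $k$ a positive integer, and let $r_k(g)$ denote the number of $k$-th roots of $g \in G$. The coefficient of an irreducible character $\chi$ in $r_k$ is an integer $\nu_k(\chi)$, the {\em $k$-th Frobenius-Schur indicator} of $\chi$. For $k=2$ it records whether $\chi$ is orthogonal, symplectic, or not real. For $k \geq 3$ it has no such interpretation and can be arbitrarily large. The higher indicators of the symmetric groups were determined by Scharf \cite{Sch}. The main result of this paper, Theorem \ref{MainThm}, solves the same problem for the groups $\GL(n,q)$ and $\U(n,q)$. It covers all irreducible characters and all $k$, including multiples of the characteristic.

Sections \ref{Pre} and \ref{Char} fix notation and recall the character theory of these groups. In Section \ref{Central}, we compute the central characters which enter the formula, and we attach a series of symmetric functions to each factorization type of the polynomial $X^k-\beta$. The main theorem is proven in Section \ref{Main}.

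The last two sections concern signs. In Section \ref{Principal}, we identify the series of Section \ref{Central} with characters of the cohomology of quiver varieties. It follows that $\nu_k(\chi) \geq 0$ for all principal series characters of $\GL(n,q)$, and so for all unipotent characters, when $k \mid q-1$ (Theorem \ref{Positive}). In Section \ref{Roots}, we write $r_k$ as a positive combination of monomial characters for any finite connected reductive group, when $k$ is prime to $q$ and to the order of the Weyl group (Theorem \ref{Model}). We then show that for each even $k$ and each $q$, infinitely many of the groups $\U(n,q)$ have a negative $k$-th indicator (Theorem \ref{Weil}).

The background is as follows. Scharf proved that all indicators of the symmetric groups are non-negative, by writing $r_k$ as a sum of characters induced from centralizers. The corresponding statement is known for the classical Weyl groups; see Adin, Heged\"us and Roichman \cite{AHR}. For $\GL(n,q)$ and $\U(n,q)$, the work we know of on indicators concerns $k=2$; see \cite{Ze, Oh, Vi, FV}. For general $k$, the numbers $r_k(1)$ for $\GL(n,q)$ are treated in \cite{CTY}, and the elements with $r_k(g) \neq 0$ are counted in \cite{KS}. We know of no earlier determination of the indicators with $k \geq 3$ in unbounded rank, and these are the subject of this paper.

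Our starting point is an idea of Vinroot \cite{Vi}. The second indicator of a real semisimple character of $\U(2m,q)$, $q$ odd, is a value of its central character. He uses the characteristic map to write the central character as the product of the labels of the character, and so turns a question on indicators into a question on polynomials. For general $k$ one central character does not suffice. We show that it is enough to know the central characters of all {\em subcollections} of the labels. A subcollection contributes only if its central character has order dividing $k$, and its contribution is governed by the way the polynomials $X^k-\beta$ factor.

The use of plethystic logarithms comes from Hua \cite{Hua} and from Hausel, Letellier and Rodriguez-Villegas \cite{HLRV1}. Letellier \cite{Le}, Scognamiglio \cite{Sc}, and Letellier and Rodriguez-Villegas \cite{LRV} applied it to multiplicities in tensor products, and their formulas are the closest relatives of ours. The new feature here is the monodromy of the $k$-th power map. The geometric argument of Section \ref{Principal} is modelled on \cite{HLRV2}, with a diagram automorphism added.

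We do not prove the full analogue of Scharf's positivity theorem. Whether $r_k$ is a character of $\GL(n,q)$ for all $k$, $n$ and $q$ is left open.

\section{Preliminaries} \label{Pre}

\subsection{Frobenius-Schur indicators}

For a class function $\phi$ on a finite group $G$, put
$$ \nu_k(\phi) = \frac{1}{|G|} \sum_{x \in G} \phi(x^k).$$
If $\chi$ is irreducible, then $\nu_k(\chi) \in \Z$, and $r_k = \sum_{\chi} \nu_k(\chi) \chi$ (see \cite[Chapter 4]{Is}). Thus $r_k$ is a character if and only if all the $k$-th indicators are non-negative.

\subsection{The groups}

Let $q$ be a power of the prime $p$, and let $K$ be an algebraic closure of $\F_q$. Fix $\ep = \pm 1$ and put $Q = \ep q$. We write $G_n = \GL(n,q)$ if $\ep = 1$, and $G_n = \U(n,q) \leq \GL(n,q^2)$ if $\ep = -1$. Throughout, we write
$$ k = k_0 b, \qquad \text{where } p \nmid k_0 \text{ and } b \text{ is a power of } p.$$

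\subsection{Partitions and symmetric functions}

We follow the notation of \cite{Mac}. For a partition $\mu$ with $m_i$ parts equal to $i$, let
$$ a_{\mu}(t) = t^{|\mu| + 2n(\mu)} \prod_{i} \prod_{j=1}^{m_i} (1 - t^{-j}).$$
Let $\mu^{[b]}$ be the Jordan type of $N^b$, where $N$ is nilpotent of type $\mu$. We write $\mu \cup \mu'$ for the union of the parts of $\mu$ and $\mu'$, and $c * \mu$ for the union of $c$ copies of $\mu$.

The power sums $p_{\rho}$ satisfy $\langle p_{\rho}, p_{\sigma} \rangle = \delta_{\rho\sigma} z_{\rho}$. If $w$ is a permutation of cycle type $\rho$, we write $p_w = p_{\rho}$. Let $\mathcal{G}^{\mu}_{\rho}(t)$ be the Green polynomials of \cite[III.7]{Mac}, and define the modified Hall-Littlewood function
$$ H_{\mu}(t) = \sum_{\rho} z_{\rho}^{-1} \mathcal{G}^{\mu}_{\rho}(t) \, p_{\rho}.$$
When $t$ is a prime power, the coefficient of $x_1^{|\mu|-j} x_2^j$ in $H_{\mu}(t)$ counts the $j$-dimensional subspaces of $\F_t^{|\mu|}$ stable under a nilpotent matrix of type $\mu$. Finally, $\psi_m$ denotes the ring endomorphism given by $p_j \mapsto p_{mj}$ and $t \mapsto t^m$.

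\section{The characters of general linear and unitary groups} \label{Char}

\subsection{Orbits of Frobenius}

Let $F$ act on $K^{\times}$ by $F\alpha = \alpha^Q$. The group $T_r$ of fixed points of $F^r$ has order $\ep^r(Q^r-1)$. Let $L_r$ be its character group. The norm maps give embeddings $L_r \subset L_{rj}$, and we let $L$ be the direct limit. Then $F$ acts on $L$, and $L_r$ is the group of fixed points of $F^r$. As in \cite{Vi}, $\xi(\beta)_r$ denotes the value of $\xi \in L_r$ at $\beta \in T_r$, and $\Phi$ and $\Theta$ denote the sets of $F$-orbits on $K^{\times}$ and on $L$.

\subsection{Conjugacy classes}

The classes of $G_n$ are labelled by the functions $\bmu$ from $\Phi$ to partitions with $\sum_f |f|\,|\bmu(f)| = n$. Here $\bmu(f)$ is the Jordan type at each eigenvalue in $f$. The centralizer of an element of the class $\bmu$ has order
\begin{equation} \label{cent}
\ep^n \prod_{f \in \Phi} a_{\bmu(f)}(Q^{|f|});
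\end{equation}
see \cite[IV.2]{Mac} and \cite{TV}.

\subsection{Deligne-Lusztig characters and irreducible characters}

An {\em $r$-datum} is a triple $D = (I,w,\xi)$, where $I$ is a finite set, $w$ is a permutation of $I$, and $\xi: I \to L$ satisfies $\xi(wi) = F^r \xi(i)$. We call the $\xi(i)$ the {\em labels}, and we call a $1$-datum a {\em datum}.

Let $D$ be a datum with $|I| = n$, and choose a point $i_j$ in each cycle of $w$. If the cycles have lengths $\rho_j$, then $\prod_j \xi(i_j)$ is a character $\theta$ of a maximal torus $T \cong \prod_j T_{\rho_j}$ of $G_n$. This gives a bijection between isomorphism classes of data of size $n$ and conjugacy classes of pairs $(T,\theta)$. Under it, $\Aut(D)$ is the stabilizer of $\theta$ in the Weyl group of $T$. Let $R_D$ be the Deligne-Lusztig character of $(T,\theta)$.

Now let $\blam$ be a function from $\Theta$ to partitions, with $m_{\varphi} = |\blam(\varphi)|$ and $\sum_{\varphi} |\varphi| m_{\varphi} = n$. Let $I$ be the union of the sets $\varphi \times \{1, \ldots, m_{\varphi}\}$, let $\xi$ be the first projection, and let $w_0$ act as $F$ on the first coordinate. The group $W_{\blam} = \prod_{\varphi} S_{m_{\varphi}}$ acts on $I$ by permuting the fibre of $\xi$ over one chosen point of each $\varphi$. Let $\chi_{\blam}$ be the irreducible character of $W_{\blam}$ labelled by $\blam$, with one-part partitions giving the trivial character.

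\begin{thm}[Green \cite{Gr}, Lusztig and Srinivasan \cite{LS}] \label{Irr}
The irreducible characters of $G_n$ are the functions
$$ \chi^{\blam} = \frac{e(\blam)}{|W_{\blam}|} \sum_{y \in W_{\blam}} \chi_{\blam}(y) R_{(I, yw_0, \xi)},$$
where $e(\blam) = \pm 1$ is the sign which makes the degree positive.
\end{thm}

When $\ep = 1$, the principal series characters are those for which all labels lie in $L_1$, and for these $e(\blam) = 1$.

\subsection{The characteristic map}

Take a set of variables $Y^{\varphi}$ for each $\varphi \in \Theta$. For a datum $D$, let $p_D$ be the product, over the cycles of $w$, of $p_{j/|\varphi|}(Y^{\varphi})$, where $j$ is the length of the cycle and $\varphi$ is its set of labels. The $p_D$, for non-isomorphic $D$, are linearly independent. For $\beta \in T_r$, put
$$ P_r(\beta) = \sum_{\xi \in L_r} \xi(\beta)_r \, p_{r/|[\xi]|}(Y^{[\xi]}),$$
where $[\xi]$ is the orbit of $\xi$. If $A$ is a symmetric function, then $A[\beta,r]$ denotes the result of substituting $P_{rj}(\beta)$ for $p_j$, for all $j$. The following is the characteristic map of \cite[Chapter IV]{Mac} and \cite{TV}, in the form we need.

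\begin{prop} \label{CharMap}
Let $g \in G_n$ lie in the class $\bmu$, and choose $\beta_f \in f$ for each $f \in \Phi$. Summing over isomorphism classes of data of size $n$, we have
$$ \sum_{D} \frac{R_D(g)}{|\Aut(D)|} \, p_D = \prod_{f \in \Phi} H_{\bmu(f)}(Q^{|f|})[\beta_f, |f|].$$
\end{prop}
\begin{proof}
Let $g = su$ be the Jordan decomposition, and let $C$ be the centralizer of $s$. By the character formula \cite[Theorem 7.2.8]{Ca}, the left side is
$$ \sum_{T \subset C} \sum_{\theta} \frac{|T|}{|C|} \, \theta(s) \, \mathcal{G}_T^C(u) \, p_{(T,\theta)},$$
where $\mathcal{G}_T^C$ is the Green function. The group $C$ is a product over $f$ of general linear or unitary groups with parameters $Q^{|f|}$. Its maximal tori have types $(\rho(f))_f$, and there are $|C|/(|T|\prod_f z_{\rho(f)})$ of each type. The Green function is $\prod_f \mathcal{G}^{\bmu(f)}_{\rho(f)}(Q^{|f|})$; for unitary factors this is Ennola duality \cite{HS, Ka}. Summing over $\theta$ gives a factor $P_{j|f|}(\beta_f)$ for each part $j$ of $\rho(f)$.
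\end{proof}

\section{Central characters and roots of polynomials} \label{Central}

\subsection{Central characters}

For an $r$-datum $E = (B,v,\xi)$, define
$$ \omega_E = \prod_{i \in B} \xi(i) \in L_r.$$
For the data in Theorem \ref{Irr}, this is the central character of $\chi^{\blam}$; see \cite[Theorem 4.1]{Vi}. Up to isomorphism, there is a unique datum $\Ind\, E = (I,w,\xi)$ in which $I$ is the disjoint union of $B, wB, \ldots, w^{r-1}B$, and $w^r$ restricts to $v$ on $B$.

\begin{lemma} \label{CentralLemma}
Let $v$ be a permutation of $B$, and let $\beta \in T_r$. Then
$$ p_v[\beta,r] = \sum_{\xi} \omega_E(\beta)_r \, p_{\Ind\, E},$$
where $\xi$ runs over the labellings for which $E = (B,v,\xi)$ is an $r$-datum.
\end{lemma}
\begin{proof}
Both sides are multiplicative over cycles, so let $v$ be a $j$-cycle. A labelling is determined by one label $\xi \in L_{rj}$, and $\omega_E = \prod_{l<j} F^{rl}\xi$. As a character of $T_{rj}$, this product is the composite of $\xi$ with the norm map onto $T_r$. Hence $\omega_E(\beta)_r = \xi(\beta)_{rj}$, and the sum is $P_{rj}(\beta)$.
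\end{proof}

\subsection{The series attached to $X^k - \beta$}

For $\beta \in T_r$, let $\tau_r(\beta)$ be the permutation which $F^r$ induces on the $k_0$ distinct roots of $X^k - \beta$. Only its cycle type will matter. When $\ep = 1$, this type lists the degrees of the distinct irreducible factors of $X^k-\beta$ over $\F_{q^r}$. Up to conjugacy,
\begin{equation} \label{taus}
\tau_{rm}(\beta) = \tau_r(\beta)^m, \qquad \tau_r(F\beta) = \tau_r(\beta), \qquad \tau_r(\gamma^k \beta) = \tau_r(\beta) \quad (\gamma \in T_r).
\end{equation}

For a permutation $\tau$ with cycle lengths $c_1, \ldots, c_s$, define
\begin{equation} \label{Omega}
\Omega_{\tau}(t) = \sum_{\mu_1, \ldots, \mu_s} \frac{H_{c_1 * \mu_1^{[b]} \cup \cdots \cup c_s * \mu_s^{[b]}}(t)}{a_{\mu_1}(t^{c_1}) \cdots a_{\mu_s}(t^{c_s})},
\end{equation}
the sum being over all $s$-tuples of partitions. With $\text{\rm m\"ob}$ denoting the M\"obius function, put
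\begin{equation} \label{Vdef}
V_{\tau}(t) = (t-1) \sum_{m \geq 1} \frac{\text{\rm m\"ob}(m)}{m} \, \psi_m \log \Omega_{\tau^m}(t).
\end{equation}
Each homogeneous part of $V_{\tau}$ is a finite expression in Green polynomials. Its coefficients are rational functions whose poles can only be $0$ or roots of unity. M\"obius inversion gives
\begin{equation} \label{logOmega}
\log \Omega_{\tau}(t) = \sum_{m \geq 1} \frac{1}{m} \, \psi_m \left( \frac{V_{\tau^m}(t)}{t-1} \right).
\end{equation}

The next lemma is used for an example and in Section \ref{WeilSec}. Put
$$ d_{\tau}(x) = \prod_{i=1}^s (1 + x^{c_i} + \cdots + x^{bc_i}).$$

\begin{lemma} \label{Divisors}
Let $A(x;t) = \sum_{\mu} x^{|\mu|}/a_{\mu}(t)$. Then
\begin{equation} \label{weighted}
\sum_{\mu} \frac{t^{\ell(\mu^{[b]})} x^{|\mu|}}{a_{\mu}(t)} = (1 + x + \cdots + x^b) A(x;t).
\end{equation}
If $\tau$ has $\mathrm{fix}(\tau)$ fixed points, then in two variables,
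$$ V_{\tau} \equiv \mathrm{fix}(\tau) x_1 + \frac{x_2}{x_1} (d_{\tau}(x_1) - 1) \pmod{x_2^2}.$$
\end{lemma}
\begin{proof}
It is enough to prove (\ref{weighted}) when $t$ is a prime power. Let $C_j = \F_t[[y]]/(y^j)$. If $M$ is a finite $\F_t[[y]]$-module of type $\mu$, then $|\Aut(M)| = a_{\mu}(t)$ and
$$t^{\ell(\mu^{[b]})} = |\mathrm{Hom}(C_b,M)| = \sum_{j=0}^b |\mathrm{Inj}(C_j,M)|.$$
Weight the injections $C_j \to M$ with cokernel isomorphic to $N$ by $1/|\Aut(M)|$, and sum over $M$. The result is
$$\frac{|\mathrm{Ext}^1(N,C_j)|}{|\mathrm{Hom}(N,C_j)|\,|\Aut(N)|} = \frac{1}{|\Aut(N)|}.$$
This proves (\ref{weighted}).

Next, $H_{\mu} \equiv x_1^{|\mu|} + \frac{t^{\ell(\mu)}-1}{t-1} x_1^{|\mu|-1}x_2$ modulo $x_2^2$. So (\ref{weighted}) gives
$$ \Omega_{\tau} \equiv \left( 1 + \frac{x_2}{x_1} \cdot \frac{d_{\tau}(x_1)-1}{t-1} \right) \prod_i A(x_1^{c_i}; t^{c_i}).$$
Now apply (\ref{Vdef}) and Euler's identity $\log A(x;t) = \sum_m x^m/(m(t^m-1))$.
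\end{proof}

\section{Proof of the main theorem} \label{Main}

For a nonempty $r$-datum $E = (B,v,\xi)$, define
\begin{equation} \label{cdef}
c_r(E) = \frac{1}{Q^r-1} \sum_{\beta \in T_r} \omega_E(\beta)_r \, \langle V_{\tau_r(\beta)}(Q^r), p_v \rangle.
\end{equation}
This depends on the labels only through the central character $\omega_E$. By (\ref{taus}), it is unchanged when $\omega_E$ is replaced by $F\omega_E$, and
\begin{equation} \label{vanish}
c_r(E) = 0 \quad \text{unless} \quad \omega_E^k = 1.
\end{equation}

Let $D = (I,w,\xi)$ be a datum, and let $\pi$ be a set partition of $I$ whose blocks are permuted by $w$. If the block $B$ has a $w$-orbit of length $r$, then $(B,w^r,\xi)$ is an $r$-datum. Let $c(D,\pi)$ be the product of the numbers $c_r(B,w^r,\xi)$, taking one block from each orbit. Put
$$ c(D) = \sum_{\pi} c(D,\pi),$$
the sum being over all $w$-stable set partitions of $I$.

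\begin{lemma} \label{ExpLemma}
We have
$$ \prod_{f \in \Phi} \Omega_{\tau_{|f|}(\beta_f)}(Q^{|f|})[\beta_f,|f|] = \sum_D \frac{c(D)}{|\Aut(D)|} \, p_D,$$
where $D$ runs over the isomorphism classes of data of all sizes.
\end{lemma}
\begin{proof}
Call the left side $\mathcal{Z}$. Apply (\ref{logOmega}) to each factor, and replace the sum over orbits of size $d$ by $1/d$ times the sum over their elements. Put $r = dm$. The elements of $T_r$ are those whose orbit size divides $r$, so by (\ref{taus}),
$$ \log \mathcal{Z} = \sum_{r \geq 1} \frac{1}{r(Q^r-1)} \sum_{\beta \in T_r} V_{\tau_r(\beta)}(Q^r)[\beta,r].$$
Expand $V_{\tau} = \sum_{\rho} z_{\rho}^{-1} \langle V_{\tau}, p_{\rho} \rangle p_{\rho}$ and apply Lemma \ref{CentralLemma}. The isomorphism classes of $r$-data with a given permutation of type $\rho$ are the orbits of its centralizer, of order $z_{\rho}$, on the labellings. Therefore
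$$ \log \mathcal{Z} = \sum_{r \geq 1} \frac{1}{r} \sum_{E} \frac{c_r(E)}{|\Aut(E)|} \, p_{\Ind\, E},$$
where $E$ runs over the classes of nonempty $r$-data.

Call a pair $(D,\pi)$ {\em transitive} if $w$ permutes the blocks transitively. An $r$-datum is the same as a transitive pair with $r$ blocks, one of which is marked. So $\log \mathcal{Z}$ is the sum of $c(D,\pi)\, p_D/|\Aut(D,\pi)|$ over the classes of transitive pairs. Every pair is uniquely a disjoint union of transitive pairs, and both $c(D,\pi)$ and $p_D$ are multiplicative. By the exponential formula, $\mathcal{Z}$ is the same sum taken over all classes of pairs. Collecting the terms with a given $D$ gives the result.
\end{proof}

\begin{thm} \label{MainThm}
Let $k$, $n$ and $q$ be arbitrary. For every datum $D$ of size $n$, we have $\nu_k(R_D) = \ep^n c(D)$. Hence the $k$-th indicator of the irreducible character $\chi^{\blam}$ of $G_n$ is
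$$ \nu_k(\chi^{\blam}) = \frac{\ep^n e(\blam)}{|W_{\blam}|} \sum_{y \in W_{\blam}} \chi_{\blam}(y) \, c(I, yw_0, \xi).$$
\end{thm}
\begin{proof}
Let $x \in G_n$ lie in the class $\bmu$, and let $\beta \in K^{\times}$ have an $F$-orbit $f$ of size $d$. The $F$-orbits which the $k$-th power map sends onto $f$ correspond to the cycles of $\tau_d(\beta)$. A cycle of length $c_i$ gives an orbit $f_i$ of size $dc_i$, which contains $c_i$ roots of $X^k - \beta$. If $\alpha^k = \beta$ and $N$ is nilpotent, then $(\alpha(1+N))^k - \beta$ is $N^b$ times an invertible polynomial in $N$. So the Jordan type of $x^k$ at $\beta$ is
$$ c_1 * \bmu(f_1)^{[b]} \cup \cdots \cup c_s * \bmu(f_s)^{[b]}.$$

Now apply Proposition \ref{CharMap} to $g = x^k$. Multiply by $\ep^n$, divide by the centralizer order (\ref{cent}) of $x$, and sum over all classes $\bmu$ and all $n$. On the left we obtain
$$ \sum_D \frac{\ep^{|I|}\nu_k(R_D)}{|\Aut(D)|} \, p_D.$$
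On the right, the partitions attached to the orbits above different $f$ vary independently, so the sum is a product over $f$. By (\ref{Omega}), the factor at $f$ is $\Omega_{\tau_d(\beta)}(Q^d)[\beta,d]$. Comparing coefficients of $p_D$ with Lemma \ref{ExpLemma} gives $\nu_k(R_D) = \ep^n c(D)$. The second statement follows from Theorem \ref{Irr}.
\end{proof}

By (\ref{vanish}), $\nu_k(\chi^{\blam}) = 0$ unless the central character $\omega$ has order dividing $k$. Suppose that no proper nonempty subcollection of the labels has a product of order dividing $k$. Then only $\pi = \{I\}$ contributes, and $\nu_k(\chi^{\blam})$ depends only on $\omega$ and on the pairs $(|\varphi|, \blam(\varphi))$.

As an example, let $\chi = -R_D$ be the cuspidal character of $\GL(2,q)$ attached to a character $\theta$ of $\F_{q^2}^{\times}$. By Lemma \ref{Divisors}, the degree two part of $V_{\tau_1(\beta)}$ is $d(\beta)e_2$, where $d(\beta)$ is the number of monic quadratic divisors of $X^k - \beta$ in $\F_q[X]$. There are two set partitions, and we find
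$$ \nu_k(\chi) = \frac{1}{q-1} \sum_{\beta \in \F_q^{\times}} \theta(\beta) d(\beta) - \begin{cases} 1 & \text{if } \theta^k = 1, \\ 0 & \text{otherwise.} \end{cases} $$

\section{Principal series characters} \label{Principal}

In this section $b = 1$, so that $\tau \in S_k$.

\subsection{Quiver varieties}

We use the following facts, due to Crawley-Boevey and Van den Bergh, Nakajima, and Maffei. See \cite[Section 2 and Appendix]{CBV}, \cite{Maf}, and \cite[Section 2]{HLRV2}.

\begin{thm} \label{Quiver}
Let $v$ be an indivisible dimension vector for a finite quiver with Tits form $\mathsf{q}$, and let the characteristic be sufficiently large. Consider the parameters $\lambda$ with $\lambda \cdot v = 0$ and $\lambda \cdot v' \neq 0$ for all $0 < v' < v$. The group $\GL_v/\mathbb{G}_m$ acts freely on the fibre of the moment map over each such $\lambda$. The quotients form a family $h$ of smooth affine varieties, empty or of dimension $2 - 2\mathsf{q}(v)$. The sheaves $R^j h_! \bar{\mathbb{Q}}_{\ell}$ are constant, and vanish for $j$ odd. For a fibre over an $\F_q$-point, all eigenvalues of Frobenius on $H^j_c$ equal $q^{j/2}$.
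\end{thm}

\begin{prop} \label{Cohomology}
For each $k$ and $n$ there is a finite-dimensional graded representation $M_n = \bigoplus_{i \geq 0} M_n^i$ of $S_k \times S_n$ such that
$$ \langle V_{\tau}(t), p_w \rangle = \sum_i \tr \big( (\tau,w), M_n^i \big) \, t^i \qquad (\tau \in S_k, \ w \in S_n).$$
\end{prop}
\begin{proof}
The series $V_{\tau}$ does not involve $q$ or $\ep$. So in this proof we take $\ep = 1$, and we let $q$ run over the large powers of one large prime.

Let $\delta = (\delta_1, \ldots, \delta_k)$ be non-negative integers with sum $n$. Let ${\bf L}_{\delta} \leq \GL_n$ be the block diagonal subgroup, with Lie algebra $\mathfrak{l}_{\delta}$. Its orthogonal complement $\mathfrak{m}_{\delta}$ for the trace form consists of the matrices with zero diagonal blocks. Consider the star-shaped quiver whose centre has dimension $n$, with $k$ arms of length one and dimensions $\delta_i$, and one arm of dimensions $n-1, \ldots, 1$. This dimension vector $v$ is indivisible, and
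$$ 1 - \mathsf{q}(v) = d_{\delta}, \qquad \text{where} \quad d_{\delta} = \binom{n}{2} + 1 - \dim {\bf L}_{\delta}.$$

Take $z = (z_1, \ldots, z_n)$ with sum zero, and $c \in K$. Choose the parameter so that the long arm describes an endomorphism $A$ of the central space with eigenvalues $z_j$, as in \cite[Section 3]{CB}, and so that the other moment map equations are
$$ b_i a_i = c \quad (1 \leq i \leq k), \qquad \sum_i a_i b_i = A + c.$$
Let $v'$ have entries $\delta_i'$ on the short arms, $l_0$ at the centre, and $l_1, \ldots, l_{n-1}$ on the long arm, and put $l_n=0$. Up to sign, the parameter pairs with $v'$ to give
$$\sum_j (l_{j-1}-l_j) z_j + c\Big(l_0 - \sum_i \delta_i'\Big).$$
For $0 < v' < v$, this does not vanish identically in $(z,c)$. So there is a dense open $S_n$-stable set $\mathcal{B}$ of pairs $(z,c)$ on which Theorem \ref{Quiver} applies for every $\delta$. We shrink $\mathcal{B}$ so that the $z_j$ are distinct, all $z_j + c \neq 0$, and no proper nonempty subset of the $z_j$ has sum zero.

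Since $A + c$ is invertible, $(a_i)$ is an isomorphism from $\bigoplus_i K^{\delta_i}$ onto the central space. After making it the identity, the equations say that $A \in \mathfrak{m}_{\delta}$. So the family of quiver varieties over $\mathcal{B}$ is
$$ \mathcal{M}_{\delta} = \Big\{ (A,z,c) \in \mathfrak{m}_{\delta} \times \mathcal{B} \ \Big| \ \det(X - A) = \prod_j (X - z_j) \Big\} \Big/ {\bf L}_{\delta}.$$
The group $S_k \times S_n$ acts on the disjoint union of the $\mathcal{M}_{\delta}$, with $S_k$ permuting the blocks and $S_n$ permuting the $z_j$. The cohomology sheaves are constant and $\mathcal{B}$ is connected, so the group acts on the cohomology of a fibre. Put
$$ M_n^i = \mathrm{sgn}_{S_n} \otimes \bigoplus_{\delta} H_c^{2(d_{\delta}+i)}\big( (\mathcal{M}_{\delta})_{z,c} \big).$$
As the fibres are smooth and affine, this is zero for $i < 0$.

Let $F'$ be the composite of Frobenius with $(\tau,w)$. For large $q$, it fixes a point $(z,c)$ of $\mathcal{B}$. Theorem \ref{Quiver} and the Lefschetz formula give
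\begin{equation} \label{Lefschetz}
\sum_i \tr \big( (\tau,w), M_n^i \big) q^i = \mathrm{sgn}(w) \sum_{\tau\delta = \delta} q^{-d_{\delta}} \big| (\mathcal{M}_{\delta})_{z,c}^{F'} \big|.
\end{equation}

For $\tau\delta=\delta$, let $L_{\delta}$, $\mathfrak{l}$ and $\mathfrak{m}$ be the $F'$-fixed points of ${\bf L}_{\delta}$, $\mathfrak{l}_{\delta}$ and $\mathfrak{m}_{\delta}$. The rational matrices with eigenvalues $z_j$ form a single orbit $\mathcal{O}$, which meets a Cartan subalgebra of type $w$. Since ${\bf L}_{\delta}/\mathbb{G}_m$ is connected and acts freely,
$$ \big| (\mathcal{M}_{\delta})_{z,c}^{F'} \big| = \frac{q-1}{|L_{\delta}|} \, |\mathcal{O} \cap \mathfrak{m}| = \frac{q-1}{|L_{\delta}|\,|\mathfrak{l}|} \sum_{Y \in \mathfrak{l}} \sum_{A \in \mathcal{O}} \Psi(\tr\, AY),$$
where $\Psi$ is a nontrivial additive character of $\F_q$. By the theorem of Springer and Kazhdan \cite{Sp, Kaz}, the inner sum is $\mathrm{sgn}(w) q^{\binom{n}{2}} R(Y)$. Here $R$ is the function on $\mathfrak{gl}_n(q)$ given by the Deligne-Lusztig character formula, with the character $Y \mapsto \Psi(\tr\, AY)$ of the Cartan subalgebra containing a fixed $A \in \mathcal{O}$. So the right side of (\ref{Lefschetz}) is
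\begin{equation} \label{additive}
\frac{q-1}{q} \sum_{\tau\delta=\delta} \frac{1}{|L_{\delta}|} \sum_{Y \in \mathfrak{l}} R(Y).
\end{equation}

We evaluate this by the additive form of Section \ref{Main}. Replace both $T_r$ and $L_r$ by $\F_{q^r}$, paired by $\xi(\beta)_r = \Psi(\mathrm{Tr}_{\F_{q^r}/\F_q}(\xi\beta))$, and let $\omega_E$ be the sum of the labels. Then $R = R_D$ for a datum $D$ with permutation $w$ and labels $z_j$. Proposition \ref{CharMap} holds with the same proof, and Lemma \ref{CentralLemma} holds by transitivity of the trace. The proof of Lemma \ref{ExpLemma} uses only these and the first two relations in (\ref{taus}). It therefore applies with $\tau_r(\beta) = \tau^r$, the factor $1/(q^r-1)$ in (\ref{cdef}) being unchanged.

The conjugacy classes of pairs $(\delta,Y)$ in (\ref{additive}) correspond to partition-valued functions on the orbits of the map $(\beta,i) \mapsto (\beta^q, \tau i)$ on $K \times \{1, \ldots, k\}$. The orbits above an orbit of size $d$ in $K$ correspond to the cycles of $\tau^d$. As in the proof of Theorem \ref{MainThm}, the double sum in (\ref{additive}) is therefore $c(D)$. Now $c_r(E) = 0$ unless $\omega_E = 0$, so by the choice of $\mathcal{B}$ only the set partition with one block contributes. Thus
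$$ c(D) = \frac{q}{q-1} \langle V_{\tau}(q), p_w \rangle.$$
This proves the formula at $t = q$ for infinitely many $q$, and hence identically.
\end{proof}

\subsection{Positivity}

\begin{thm} \label{Positive}
Suppose that $k \mid q - \ep$, and that all labels of $\chi^{\blam}$ lie in $L_1$. Then
$$ \nu_k(\chi^{\blam}) = e(\blam) \sum_{i,j} m_{ij} \, \ep^{n-j} Q^i,$$
where the $m_{ij}$ are the non-negative integers defined in the proof. In particular, if $k \mid q-1$, then the $k$-th indicator of each principal series character of $\GL(n,q)$ is the value at $q$ of a polynomial with non-negative integer coefficients. For unipotent characters, this polynomial depends only on $k$ and the partition.
\end{thm}
\begin{proof}
The group $Z$ of $k$-th roots of unity in $K$ lies in $T_1$. Embed it in $S_k$ by its regular action. For $\beta \in T_r$, the permutation $\tau_r(\beta)$ is multiplication by $\beta^{(Q^r-1)/k} \in Z$.

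Let $\omega \in L_1$ satisfy $\omega^k = 1$. There is a unique character $\eta$ of $Z$ with $\omega(\gamma)_1 = \eta(\gamma^{(Q-1)/k})$ for $\gamma \in T_1$. Composing with the norm gives $\omega(\beta)_r = \eta(\beta^{(Q^r-1)/k})$ for every $r$. Let $M_m[\omega]$ be the $\eta^{-1}$-eigenspace of $Z$ in $M_m$, and put $M_m[\omega] = 0$ if $\omega^k \neq 1$. By (\ref{cdef}) and Proposition \ref{Cohomology}, an $r$-datum $E = (B,v,\xi)$ with labels in $L_1$ satisfies
\begin{equation} \label{ctrace}
c_r(E) = \ep^r \sum_i \tr \big( v, M^i_{|B|}[\omega_E] \big) Q^{ri}.
\end{equation}

In our situation $w_0 = 1$, and $W_{\blam}$ is the group of label-preserving permutations of $I$. Put $\omega_B = \prod_{i \in B} \xi(i)$, and regard $M_{|B|}$ as a representation of the symmetric group of $B$. Then $W_{\blam}$ acts on the graded space
$$ N_j = \bigoplus_{\pi} \bigotimes_{B \in \pi} M_{|B|}[\omega_B],$$
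where $\pi$ runs over the set partitions of $I$ with $j$ blocks. Only the $y$-stable $\pi$ contribute to the graded trace of $y$. An orbit of $r$ blocks contributes the graded trace of $y^r$ on one of its factors, with $t$ replaced by $t^r$. So by (\ref{ctrace}),
$$ c(I,y,\xi) = \sum_{i,j} \ep^j \, \tr(y, N_j^i) \, Q^i.$$
Theorem \ref{MainThm} now gives the result, with $m_{ij}$ the multiplicity of $\chi_{\blam}$ in $N_j^i$. For a unipotent character, every $\omega_B$ is trivial.
\end{proof}

\section{Root number functions of finite reductive groups} \label{Roots}

\subsection{Indicators prime to the order of the Weyl group}

Let $\bG$ be a connected reductive group over $\F_q$, with Frobenius map $F$ and Weyl group $W$. We use plain letters for groups of fixed points, so that $G = \bG^F$. Assume that $k$ is prime to $p|W|$, and let $\Pi$ be the set of primes dividing $k$.

For an $F$-stable Levi subgroup $\bM$, let $\Lambda(\bM)$ be the group of linear characters $\lambda$ of $M$ which are trivial on $[\bM,\bM]^F$ and satisfy $\lambda^k=1$. We do not require $\bM$ to lie in an $F$-stable parabolic subgroup. Call $(\bM,\lambda)$ {\em primitive} in $\bG$ if $\lambda$ does not extend to an element of $\Lambda(\bM')$ for any larger $F$-stable Levi subgroup $\bM'$.

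Let $X$ and $Y$ be the character and cocharacter groups of a maximal torus, and let $\Sigma$ be a root subsystem. The torsion subgroups of $X/\Z\Sigma$ and $Y/\Z\Sigma^{\vee}$ have orders dividing the connection index of $\Sigma$. This index divides $|W|$, so they are $\Pi'$-groups. We use two consequences, for an $F$-stable connected reductive subgroup $\bH$ of maximal rank.
\begin{enumerate}
\item[(a)] The natural maps identify the $\Pi$-parts of $Z(\bH)^F$, $Z^{\circ}(\bH)^F$ and $H/[\bH,\bH]^F$.
\item[(b)] The connected centralizer in $\bH$ of a $\Pi$-element is a Levi subgroup of $\bH$.
\end{enumerate}

\begin{lemma} \label{Extend}
Every pair $(\bM,\lambda)$ with $\lambda \in \Lambda(\bM)$ extends to a unique primitive pair.
\end{lemma}
\begin{proof}
Let $\bT$ be an $F$-stable maximal torus of $\bM$, and let $\theta = \lambda|_T$. View $\theta$ as a character of $Y$, using $T \cong Y/(F-1)Y$ (see \cite[Chapter 13]{DM}). Let $\Sigma_{\theta}$ be the set of roots $\alpha$ with $\theta(\alpha^{\vee}) = 1$. Since $\theta^k=1$ and the torsion of $Y/\Z\Sigma_{\theta}^{\vee}$ is a $\Pi'$-group, $\theta$ is trivial on $Y \cap \mathbb{Q}\Sigma_{\theta}^{\vee}$. So $\Sigma_{\theta}$ is the root system of an $F$-stable Levi subgroup $\bM_{\theta}$.

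For an $F$-stable Levi subgroup $\bM' \supset \bT$, we have $M' = T[\bM',\bM']^F$. Hence $\theta$ has at most one extension in $\Lambda(\bM')$. It has one exactly when it is trivial on $(\bT \cap [\bM',\bM'])^F$, that is, when $\bM' \subset \bM_{\theta}$. The required pair is $\bM_{\theta}$ with the extension of $\theta$.
\end{proof}

\begin{thm} \label{Model}
If $k$ is prime to $p|W|$, then
$$ r_k = \sum_{(\bM,\lambda)} \frac{1}{[G:M]} \, \Ind_M^G \lambda,$$
where the sum is over all primitive pairs. In particular, $r_k$ is a character of $G$.
\end{thm}
\begin{proof}
The value of the right side at $g$ is the sum of $\lambda(g)$ over the primitive pairs with $g \in M$. Let $g = su$ be the Jordan decomposition, and let $\bC = C_{\bG}(s)^{\circ}$. Then $u \in \bC$, and the component group of $C_{\bG}(s)$ has order dividing $|W|$.

Let $(\bM,\lambda)$ be primitive with $s \in M$. Choose an $F$-stable maximal torus $\bT$ of $\bM$ containing $s$, and put $\theta=\lambda|_T$. Then $\bM \cap \bC$ is the Levi subgroup of $\bC$ whose roots are the roots of $\bC$ lying in $\Sigma_{\theta}$. So restriction gives a primitive pair of $\bC$. Each primitive pair $(\bM',\lambda')$ of $\bC$ arises exactly once: it comes from the unique primitive extension in $\bG$ of $(\bT,\lambda'|_T)$, for any $F$-stable maximal torus $\bT$ of $\bM'$. The value at $g$ is therefore
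\begin{equation} \label{modelvalue}
\sum_{(\bM',\lambda')} \lambda'(s),
\end{equation}
summed over the primitive pairs of $\bC$ with $u \in M'$.

Let $s_{\Pi}$ be the $\Pi$-part of $s$. A $k$-th root of $g$ is determined by its $\Pi$-part, which may be any $x \in C$ with $xu = ux$ and $x^k = s_{\Pi}$.

Suppose first that $\lambda_0(s) \neq 1$ for some $\lambda_0 \in \Lambda(\bC)$. Then there is no such $x$, and $r_k(g) = 0$. Multiplication by $\lambda_0$ permutes the pairs in (\ref{modelvalue}), so that sum is also zero.

Otherwise, (a) gives $s_{\Pi} = z^k$ with $z \in Z(\bC)^F$. Then every term of (\ref{modelvalue}) is $1$, and $r_k(g)$ is the number of $x \in C$ with $x^k = 1$ and $xu=ux$. The last condition is equivalent to $u \in C_{\bC}(x)^{\circ}$. For an $F$-stable Levi subgroup $\bM'$ of $\bC$, let $a(\bM')$ count the $x \in C$ with $x^k=1$ and $C_{\bC}(x)^{\circ} = \bM'$. Let $l(\bM')$ count the $\lambda'$ for which $(\bM',\lambda')$ is primitive in $\bC$. By (b), (a) and Lemma \ref{Extend},
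$$ \sum_{\bM'' \supset \bM'} a(\bM'') = |\{ x \in Z(\bM')^F \mid x^k = 1 \}| = |\Lambda(\bM')| = \sum_{\bM'' \supset \bM'} l(\bM'').$$
Downward induction on $\bM'$ gives $a(\bM') = l(\bM')$. Summing over the $\bM'$ containing $u$ shows that (\ref{modelvalue}) equals $r_k(g)$.

The formula shows that the integers $\nu_k(\chi)$ are non-negative.
\end{proof}

\subsection{Weil characters} \label{WeilSec}

Some restriction on $k$ is needed in Theorem \ref{Model}. Let $\ep = -1$ and $n \geq 3$. For $\omega \in L_1$, the function
$$ \zeta_{\omega}(g) = \frac{(-1)^n}{q+1} \sum_{\beta \in T_1} \omega(\beta)_1 \, (-q)^{\dim \ker (g - \beta)}$$
is an irreducible character of $\U(n,q)$, called a {\em Weil character}; see \cite{TZ}.

\begin{thm} \label{Weil}
If $n \geq \max(k,3)$, then
$$ \nu_k(\zeta_{\omega}) = \frac{(-1)^n}{q+1} \sum_{\beta \in T_1} \omega(\beta)_1 \, d_{\tau_1(\beta)}(-1).$$
If $k$ is even and $n > k$ is odd, then $\nu_k(\zeta_{1}) < 0$ for every $q$, and so $r_k$ is not a character of $\U(n,q)$.
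\end{thm}
\begin{proof}
By (\ref{cent}), the series $1/(1-y) = \sum_n y^n \sum_{x \in G_n} |G_n|^{-1}$ is the product of the factors $A((-y)^{|f|}; Q^{|f|})$ over $f \in \Phi$. Fix $\beta \in T_1$, and weight each $x$ by $Q^{\dim \ker(x^k - \beta)}$. This changes only the factors belonging to the cycles of $\tau_1(\beta)$. By (\ref{weighted}), the series becomes $d_{\tau_1(\beta)}(-y)/(1-y)$. The numerator has degree $k$, so for $n \geq k$ the coefficient of $y^n$ is $d_{\tau_1(\beta)}(-1)$. This gives the formula.

In $d_{\tau}(-1)$, a cycle of even length contributes the factor $b+1$. A cycle of odd length contributes $1$ if $b$ is even, and $0$ if $b$ is odd. So all the numbers $d_{\tau_1(\beta)}(-1)$ are non-negative. Let $k$ be even. If $q$ is even, then $b$ is even and they are all positive. If $q$ is odd, let $\beta$ be a non-square in $T_1$. For odd $c$, the index of $T_1$ in $T_c$ is odd, so $\beta$ is a non-square in $T_c$. Thus $\tau_1(\beta)$ has no cycle of odd length, and $d_{\tau_1(\beta)}(-1) > 0$. In both cases $\nu_k(\zeta_1)$ has sign $(-1)^n$.
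\end{proof}

Together, Theorems \ref{Positive} and \ref{Model} show that $\nu_k(\chi) \geq 0$ for every irreducible character of $\GL(n,q)$ when $k$ is prime to $p \cdot n!$, and for every principal series character when $k \mid q-1$. In the remaining cases Theorem \ref{MainThm} gives the exact value of $\nu_k(\chi)$, but we have not determined its sign in general.

\end{document}
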